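\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},lmargin=80.0pt,tmargin=90.0pt]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}
\title[Functoriality of highest weight structures]{Functoriality of highest weight structures and categorical actions}
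\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an exact functor between finite highest weight categories with dualities preserves standard filtrations as soon as it preserves projective objects, and we extend this to semi-infinite highest weight categories. In particular, every categorical Kac--Moody action on a lower finite highest weight category with duality respects the highest weight structure. In types $ADE$ and affine type $A$ we deduce that tensor products of minuscule representations and Fock spaces, with their signature rules, are the only possible highest weight decategorifications.
\end{abstract}

\maketitle

\section*{Introduction}
A highest weight structure, as introduced in \cite{CPS}, is an additional datum on an abelian category. Coulembier showed that this datum is determined by the category when there is a simple preserving duality, first for finite categories in \cite{Co1} and then for lower finite ones in \cite{Co2}. An analogue for standardly stratified algebras was obtained in \cite{MPW}. For the essentially finite categories of \cite{BS} uniqueness fails, but Hirota \cite{Hi} recently proved that, under homological finiteness assumptions, the tilting objects are still determined.

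These results say that highest weight structures are preserved by equivalences. Most functors used in representation theory, such as tensor products, induction, restriction and translation, are not equivalences. That such a functor preserves objects with a standard filtration (a $\Delta$-flag) is usually either a theorem with its own proof, or an axiom. Our first result is that it is automatic.

\begin{thm}\label{ThmA}
Let $\bC$ and $\bD$ be highest weight categories which each admit a simple preserving duality. Let $F:\bC\to\bD$ be an exact functor with an exact right adjoint $G$.
\begin{enumerate}
\item If $\bC$ and $\bD$ are finite, then $F$ preserves objects with a $\Delta$-flag and $G$ preserves objects with a $\nabla$-flag.
\item If $\bC$ and $\bD$ are lower finite, the same is true provided that $GF$ induces a locally finite operator on $\mQ\otimes K_0(\bC)$.
\item If $\bC$ and $\bD$ are essentially finite, the same is true for objects of finite projective, respectively injective, dimension.
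\end{enumerate}
\end{thm}

No compatibility of $F$ with the partial orders or with the dualities is assumed. The case where $F$ is the identity functor gives the uniqueness theorems of \cite{Co1,Co2}, and it gives \cite[Theorem~1.1]{Hi} without its hypothesis on the finitistic dimension. Part (1) also has a quantitative version for arbitrary bimodules, Theorem~\ref{ThmInt}.

The starting point of the proof is the non-vanishing of extensions discovered by Mazorchuk and Ovsienko \cite{MO}, which is also the tool in \cite{Hi}. We read it as a Cauchy--Schwarz inequality. The dualities turn $G$ into a `transpose' of $F$, and the Weyl filtration dimension is a convex function along the sequence obtained by applying $F$ and its transpose alternately. A single increase therefore forces linear growth. This iteration is modelled on a classical argument for symmetrisable operators, see \cite{La}.

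Our second result concerns categorical actions in the sense of \cite{CR,Ro}. In \cite{Lo}, Losev asked how such an action should be compatible with a highest weight structure. He proposed axioms, checked them in the known examples, and derived from them a signature rule for the crystal which generalises Kleshchev's branching rule \cite{Kl}. Axioms of a similar kind define the tensor product categorifications of \cite{LW}. We show that, given a duality, one obtains this combinatorics without imposing any compatibility.

\begin{thm}\label{ThmB}
Let $\fg$ be a simple Lie algebra of type $A$, $D$ or $E$, or let $\fg=\widehat{\fsl}_\ell$ with $\ell\ge3$. Consider any categorical $\fg$-action on a lower finite highest weight category $\bC$ with a simple preserving duality. In the affine case, assume that each element of $K_0(\bC)$ is killed by all sufficiently long monomials in the $e_i$.
\begin{enumerate}
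\item The functors $E_i$ and $F_i$ preserve objects with a $\Delta$-flag, objects with a $\nabla$-flag and tilting objects.
\item With its basis of standard objects, $\mQ\otimes K_0(\bC)$ is a direct sum of tensor products of minuscule representations, respectively of level one Fock spaces, with their standard bases.
\item On each summand, the crystal of simple objects is given by the signature rule for a total order on the tensor factors, respectively for a translation invariant ordering of the diagonals of each residue.
\end{enumerate}
\end{thm}

For instance, $E_8$ can only act by zero functors on such a category. In finite type, every possibility in the theorem is realised by one of Webster's algebras \cite{We}. The theorem determines the action on standard objects and the crystal; we do not claim that it determines $\bC$ up to equivalence. Representations built from coloured posets were studied in \cite{Str}. There a lattice of ideals is part of the input, whereas here the underlying graph has to be reconstructed, level by level, in the manner of the differential posets of \cite{Sta}.

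Section~\ref{SecPrel} collects the background. Theorem~\ref{ThmA} is proved in Section~\ref{SecFun}. In Section~\ref{SecGraph} we attach a graph to a categorical action and describe it for one simple root at a time. Section~\ref{SecClass} contains the proof of Theorem~\ref{ThmB}, and Section~\ref{SecEx} gives examples.

\section{Preliminaries}\label{SecPrel}
Throughout, $k$ is an algebraically closed field of arbitrary characteristic. Categories and functors are $k$-linear.

\subsection{Highest weight categories}

\subsubsection{}We follow the terminology of \cite{BS,Co2}. A {\bf highest weight category} $(\bC,\le)$ will be either lower finite ({\bf lfhw}) or essentially finite. The finite ones, which are the module categories of quasi-hereditary algebras, belong to both classes. Objects have finite length, and the simple, standard and costandard objects are denoted by $L(\lambda)$, $\Delta(\lambda)$ and $\nabla(\lambda)$, for $\lambda$ in the poset $(\Lambda,\le)$. We have
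\begin{gather}
\Ext^\bullet(\Delta(\lambda),\Delta(\lambda))=k,\qquad \Ext^\bullet(\Delta(\lambda),\Delta(\mu))=0\;\mbox{ unless }\lambda\le\mu,\label{eqExc}\\
\dim\Ext^i(\Delta(\lambda),\nabla(\mu))=\delta_{i,0}\,\delta_{\lambda,\mu}.\label{eqOrth}
\end{gather}
We fix a total order $\preceq$ on $\Lambda$ which extends $\le$.

Let $\langle\Delta\rangle\subset D^b(\bC)$ be the triangulated subcategory generated by the standard objects. In the lower finite case it is all of $D^b(\bC)$. In the essentially finite case there are enough projective objects and they have $\Delta$-flags, so $\langle\Delta\rangle$ contains all objects of finite projective dimension.

\subsubsection{}\label{SecGr}
Suppose that $M$ has a $\Delta$-flag. By \eqref{eqExc}, it has a functorial subobject $M_{\succeq\mu}$ which is filtered by the $\Delta(\nu)$ with $\nu\succeq\mu$, and such that the quotient is filtered by the $\Delta(\nu)$ with $\nu\prec\mu$. This quotient is the largest one with all composition factors labelled below $\mu$. It is thus right exact in $M$, and its class in $K_0(\bC)$ is additive. Hence $M\mapsto M_{\succeq\mu}$ is exact on objects with a $\Delta$-flag. So is the functor $\gr_\mu$ to vector spaces defined by
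$$M_{\succeq\mu}/M_{\succ\mu}\;=\;\Delta(\mu)\otimes\gr_\mu M.$$

\subsubsection{}\label{SecDual}
A {\bf duality} on $\bC$ is an anti-autoequivalence $\Psi$ with $\Psi L\simeq L$ for every simple $L$. We do not require it to be involutive. A quasi-inverse $\Psi^{-1}$ is again a duality, and both exchange $\Delta(\lambda)$ and $\nabla(\lambda)$.

For a lfhw category with duality, we set $[\bC]=\mQ\otimes K_0(\bC)$ and $v_\lambda=[\Delta(\lambda)]=[\nabla(\lambda)]$. By \eqref{eqOrth}, the $v_\lambda$ are an orthonormal basis for the Euler form $\langle\cdot,\cdot\rangle$ on $[\bC]$.

\subsection{Categorical actions}

\subsubsection{}\label{SecAct}
Let $I$ be a finite graph without loops or multiple edges, and let $\fg$ be the corresponding derived Kac--Moody algebra, with generators $e_i,f_i,h_i$. A {\bf categorical action} on $\bC$, see \cite{CR,KL,Ro}, consists of the following. Firstly, we have pairs $(E_i,F_i)$ of biadjoint exact endofunctors which make $[\bC]$ an integrable $\fg$-module in which the simple objects give weight vectors. Secondly, the KLR algebras act on the compositions
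$$F_{\bi}=F_{i_n}\circ\cdots\circ F_{i_1},\qquad \bi=i_1\cdots i_n\in I^n,$$
with locally nilpotent dots. By \cite[Proposition~5.5]{CR}, the class of every indecomposable object is a weight vector.

We write $x_r$ for the dot in position $r$ and $\tau_r$ for the crossing of positions $r,r+1$. We need only the following consequences of the KLR relations.
\begin{enumerate}
\item[(K1)] On $F_i^n$ we have an action of the nil Hecke algebra, which is a matrix algebra of size $n!$ over the symmetric polynomials. A module of dimension $n!$ with nilpotent dots is therefore isomorphic to the coinvariant algebra of $S_n$. For $n=2$, the relations $\tau^2=0$ and $x_2\tau-\tau x_1=\tau x_2-x_1\tau=\pm1$ show that neither dot can act as zero on a non-zero module.
\item[(K2)] For $i\ne j$, the endomorphism $\tau^2$ of $F_{ij}$ is a non-zero scalar if $i,j$ are not adjacent. It is $tx_1+t'x_2$, with $t,t'\in k^\times$, if they are.
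\end{enumerate}

\subsubsection{}\label{SecCR}
Take $\fg=\fsl_2$. For an integrable module $V$, let $V^{\le d}$ and $V^{<d}$ be the sums of the simple submodules of highest weight at most $d$ and less than $d$. For a simple object $L$, let $\varepsilon$ and $\varphi$ be maximal with $E^\varepsilon L\neq0$ and $F^\varphi L\ne0$, and set $d(L)=\varepsilon+\varphi$. Then $[L]$ has weight $\varphi-\varepsilon$ and lies in $[\bC]^{\le d(L)}$. If $\varphi>0$, then by \cite[Proposition~5.20]{CR} the object $FL$ has a simple top $\tilde fL$, and
\begin{equation}\label{eqCR}
\End(FL)=k[x]/(x^\varphi),\qquad f[L]-\varphi[\tilde fL]\in[\bC]^{<d(L)}.
\end{equation}
The crystal operator $\tilde f$ partitions the simple objects into strings. The function $d$ is constant on each string, and the weights along the string are $d,d-2,\ldots,-d$.

\section{Functoriality}\label{SecFun}
In this section $\bC$ and $\bD$ are highest weight categories with dualities, both denoted by $\Psi$.

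\subsection{Convexity of the Weyl filtration dimension}

\subsubsection{}For $X\in\langle\Delta\rangle$ we set $H^i_\lambda(X)=\Hom(X,\nabla(\lambda)[i])$ and
$$w(X)\;=\;\sup\{i\in\mZ\,|\,H^i_\lambda(X)\ne0\mbox{ for some }\lambda\in\Lambda\}.$$
Let $F:D^b(\bC)\to D^b(\bD)$ be a triangulated functor with right adjoint $G$. Its {\bf transpose} is
$$F^\dagger=\Psi^{-1}\circ G\circ\Psi:\;D^b(\bD)\to D^b(\bC).$$
To $X\in D^b(\bC)$ we associate the sequence
\begin{equation}\label{eqSeq}
X_0=X,\qquad X_{2n+1}=FX_{2n},\qquad X_{2n+2}=F^\dagger X_{2n+1}.
\end{equation}

\begin{theorem}\label{ThmConv}
Assume that all $X_n$ belong to $\langle\Delta\rangle$. Then
$$2w(X_n)\;\le\;w(X_{n-1})+w(X_{n+1}),\qquad\mbox{for all $n\ge1$.}$$
In particular, if $FX\neq0$ then $w(X_n)\ge w(X)+n\,(w(FX)-w(X))$ for all $n\ge 0$.
\end{theorem}

For modules over a quasi-hereditary algebra, part (2) of the next lemma goes back to \cite{FP} and part (3) is due to \cite{MO}. Our proof avoids tilting objects, so that it applies to all the categories we consider.

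\begin{lemma}\label{LemMO}
Take non-zero $X,Y\in\langle\Delta\rangle$.
\begin{enumerate}
\item We have $w(X)\in\mZ$. If $X\in\bC$, then $X$ has a $\Delta$-flag if and only if $w(X)\le0$.
\item We have $\Hom(X,(\Psi Y)[i])=0$ for $i>w(X)+w(Y)$.
\item We have $\Hom(X,(\Psi X)[2w(X)])\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eqExc}, there are $\lambda_1\prec\cdots\prec\lambda_m$, finite dimensional graded vector spaces $U_r$ and distinguished triangles
$$X^{(r+1)}\to X^{(r)}\to\Delta(\lambda_r)\otimes U_r\to,\qquad\mbox{with }X^{(1)}=X\mbox{ and }X^{(m+1)}=0.$$
By \eqref{eqOrth}, $H^\bullet_\lambda(X)$ is $U_r^\ast$ for $\lambda=\lambda_r$ and is zero for all other $\lambda$. If $X\in\bC$, these spaces vanish in negative degrees. If moreover $w(X)\le0$, then all $U_r$ live in degree zero and the triangles give a $\Delta$-flag. The converse is clear, so (1) holds.

Since $\Psi^{-1}\Delta(\lambda)\simeq\nabla(\lambda)$, we have
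\begin{equation}\label{eqLayer}
\Hom^\bullet(\Delta(\lambda_r)\otimes U_r,\Psi Y)\;\simeq\;H^\bullet_{\lambda_r}(X)\otimes H^\bullet_{\lambda_r}(Y).
\end{equation}
This implies (2).

Now put $Y=X$ and $w=w(X)$, and let $r$ be maximal with $H^w_{\lambda_r}(X)\ne0$. For indices larger than $r$, the spaces \eqref{eqLayer} live in degrees at most $2w-2$, so $\Hom^{2w-1}(X^{(r+1)},\Psi X)=0$. Hence the non-zero space $H^w_{\lambda_r}(X)^{\otimes2}$ embeds in $\Hom^{2w}(X^{(r)},\Psi X)$. All the spaces \eqref{eqLayer} vanish in degree $2w+1$, so $\Hom^{2w}(X,\Psi X)$ surjects onto $\Hom^{2w}(X^{(r)},\Psi X)$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmConv}]
For odd $n$, adjunction gives
$$\Hom^\bullet(X_n,\Psi X_n)\simeq\Hom^\bullet(X_{n-1},G\Psi X_n)\simeq\Hom^\bullet(X_{n-1},\Psi X_{n+1}).$$
For even $n$ we have $\Psi X_n\simeq G\Psi X_{n-1}$, so
\begin{align*}
\Hom^\bullet(X_n,\Psi^{-1}X_n)&\simeq\Hom^\bullet(X_n,G\Psi X_{n-1})\\
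&\simeq\Hom^\bullet(X_{n+1},\Psi X_{n-1})\simeq\Hom^\bullet(X_{n-1},\Psi^{-1}X_{n+1}).
\end{align*}
We may assume $X_n\ne0$. We apply Lemma~\ref{LemMO} to the duality $\Psi$, respectively $\Psi^{-1}$. In both cases the first space is non-zero in degree $2w(X_n)$, while the last one vanishes in degrees above $w(X_{n-1})+w(X_{n+1})$.
\end{proof}

\subsection{Preservation of flags}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
The exact functors $F$ and $G$ induce adjoint functors on the derived categories. For $X\in\bC$, the terms of \eqref{eqSeq} are objects of $\bC$ or $\bD$. Suppose that they belong to $\langle\Delta\rangle$ and that the numbers $w(X_{2n})$ are bounded above. Then Theorem~\ref{ThmConv} gives $w(FX)\le w(X)$. By Lemma~\ref{LemMO}(1), the object $FX$ then has a $\Delta$-flag whenever $X$ does.

In case (2), the dualities act trivially on the Grothendieck groups, so $[X_{2n}]=[GF]^n[X]$. These classes span a finite dimensional space, so only finitely many simple objects $L$ occur in the objects $X_{2n}$. The largest of the corresponding $w(L)$ bounds all $w(X_{2n})$.

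In case (3), $F$ preserves projective objects and $G$ preserves injective objects, since each has an exact adjoint. Thus $F$ and $F^\dagger$ are exact and preserve projective objects. If $X$ has projective dimension $p<\infty$, then each $X_n$ has projective dimension at most $p$. Hence $X_n\in\langle\Delta\rangle$ and $w(X_n)\le p$.

The claims for $G$ follow by passing to opposite categories. Here we use that $[FG]$ is locally finite when $[GF]$ is. Finally, (1) is a special case of (2).
\end{proof}

\begin{corollary}\label{CorBi}
Let $F,G$ be biadjoint exact functors between lfhw categories with dualities, such that $[GF]$ is locally finite. Then both functors preserve objects with a $\Delta$-flag, objects with a $\nabla$-flag and tilting objects.
\end{corollary}

For finite categories, exactness can be traded for an error term.

\begin{theorem}\label{ThmInt}
Let $A$ and $B$ be quasi-hereditary algebras whose module categories admit dualities. Let $M$ be a finite dimensional $B$-$A$-bimodule, of projective dimension $a$ over $A$ and $b$ over $B$. Then
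$$w(M\otimes^{\mathbf L}_AX)\;\le\;w(X)+\frac{a+b}{2},\qquad\mbox{for all }X\in D^b(A\mbox{\rm-mod}).$$
\end{theorem}
\begin{proof}
Let $p(Y)$ be the least $p$ such that $Y$ is isomorphic to a bounded complex of projective modules in degrees $\ge-p$. Clearly $w(Y)\le p(Y)$. The functor $F=M\otimes_A^{\mathbf L}-$ raises $p$ by at most $b$. Its right adjoint sends $B^\ast$ to $M^\ast$, which has injective dimension $a$, so $F^\dagger$ raises $p$ by at most $a$. Hence $w(X_{2n})\le p(X)+n(a+b)$. We conclude by letting $n$ tend to infinity in Theorem~\ref{ThmConv}.
\end{proof}

For $A=k$, this is the inequality $2w(M)\le\mathrm{pd}\,M$ which follows from \cite{MO}.

\begin{remark}
Let $F$ be the identity functor of a category with a duality and two highest weight structures. In the lower finite case, Theorem~\ref{ThmA} shows that the same objects have $\Delta$-flags for both. The two standard objects with top $L(\lambda)$ are then quotients of one another, hence isomorphic. This is \cite[Theorem~4.2.1]{Co2}. In the essentially finite case, tilting objects are self-dual, so both structures have the same tilting objects of finite projective dimension. This contains \cite[Theorem~1.1]{Hi}.
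\end{remark}

\begin{remark}
The hypotheses in Theorem~\ref{ThmA} cannot be omitted. Without a duality, the identity functor for the two highest weight structures on representations of the quiver $A_2$ is a counterexample. For (2), take a simple module $L$ of a reductive group which is not a Weyl module. The functor $L\otimes-$ has an exact adjoint, but sends the trivial Weyl module to $L$. For (3), take the identity functor of the principal block of $\mathfrak{gl}(1|1)$, with the structures coming from the two Borel subalgebras, see \cite[\S1]{Hi}.
\end{remark}

\section{The graph of a categorical action}\label{SecGraph}
In this section and the next, $\bC$ is a lfhw category with a duality and a categorical $\fg$-action.

\subsection{Paths and KLR modules}

\subsubsection{}By integrability, the operators $e_if_i$ on $[\bC]$ are locally finite. Corollary~\ref{CorBi} thus applies to $E_i$ and $F_i$, which proves Theorem~\ref{ThmB}(1). This argument is valid for any Kac--Moody algebra.

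It follows that $e_i$ and $f_i$ are given in the basis $\{v_\lambda\}$ by mutually transposed matrices with non-negative integer entries. We define the $I$-coloured directed graph $\Gamma$ with vertex set $\Lambda$ and with
$$\langle f_iv_\lambda,v_\mu\rangle\;=\;\dim\gr_\mu F_i\Delta(\lambda)$$
arrows $\lambda\to\mu$ of colour $i$. If there is such an arrow, $\mu$ is an $i$-{\bf successor} of $\lambda$ and $\lambda$ is an $i$-{\bf predecessor} of $\mu$. A {\bf source} is a vertex without predecessors; its weight is dominant. The connected components of $\Gamma$ are the {\bf families}.

\subsubsection{}\label{SecPath}
For $\bi\in I^n$ we set $M_{\bi}(\lambda,\nu)=\gr_\nu F_{\bi}\Delta(\lambda)$. The dots and crossings act on these spaces. For $0<r<n$, the subobjects $(F_{i_1\cdots i_r}\Delta(\lambda))_{\succeq\mu}$ induce the {\bf$r$-th filtration} of $M_{\bi}(\lambda,\nu)$. Its layers are
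$$M_{i_1\cdots i_r}(\lambda,\mu)\otimes M_{i_{r+1}\cdots i_n}(\mu,\nu),\qquad\mu\in\Lambda,$$
and the largest $\mu$ which occurs gives a subspace. By naturality, the filtration and the description of its layers are compatible with all dots, and with all $\tau_s$ for $s\ne r$. In particular, $\dim M_{\bi}(\lambda,\nu)$ is the number of paths from $\lambda$ to $\nu$ with colours $\bi$.

\begin{lemma}\label{LemInt}
Let $n=3$. The intersection of the term $\succeq\mu$ of the first filtration with the term $\succeq\kappa$ of the second has dimension equal to the number of paths $\lambda\to\mu'\to\kappa'\to\nu$ with colours $\bi$ such that $\mu'\succeq\mu$ and $\kappa'\succeq\kappa$.
\end{lemma}
\begin{proof}
Set $Y=F_{i_1i_2}\Delta(\lambda)$ and $Y'=F_{i_2}((F_{i_1}\Delta(\lambda))_{\succeq\mu})$. By \ref{SecGr}, the morphism $Y'/Y'_{\succeq\kappa}\to Y/Y_{\succeq\kappa}$ stays injective after applying $\gr_\nu F_{i_3}$. The intersection is therefore $\gr_\nu F_{i_3}(Y'_{\succeq\kappa})$, which has the stated dimension.
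\end{proof}

\subsection{Families for one colour}
In this subsection $\fg=\fsl_2$, and $i$ denotes the only colour.

\subsubsection{}\label{SecSign}
We recall the {\bf signature rule}. Write a subset $A\subset\{1,\ldots,N\}$ as a sequence of signs, with $-$ in the positions belonging to $A$ and $+$ elsewhere. Repeatedly match a $+$ with a $-$ directly to its right, ignoring signs which are already matched. Let $r(A)$ be the number of signs left unmatched. Then $\hat fA$ is obtained by changing the leftmost unmatched $+$, if there is one. This does not alter the matched pairs.

\begin{prop}\label{PropCube}
Every family can be identified with the set of subsets of $\{1,\ldots,N\}$, for some $N\ge 0$, in such a way that:
\begin{enumerate}
\item there is one arrow $A\to A\cup\{a\}$ for each $a\notin A$, and there are no other arrows;
\item $D\cup\{a\}<D\cup\{b\}$ in $\Lambda$, whenever $a<b$ and $a,b\notin D$;
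\item $\tilde fL(A)=L(\hat fA)$, where one side is defined if and only if the other is.
\end{enumerate}
\end{prop}

We call such a family a {\bf cube}, with {\bf coordinates} $1<\cdots<N$. The proof takes up the rest of this subsection. Since $e$ is locally nilpotent and has non-negative entries, every family contains a source $\lambda$. Let $N$ be its weight, so that $\langle fv_\lambda,fv_\lambda\rangle=N$. We may assume that $N>0$.

\begin{lemma}\label{LemOne}
There are no multiple arrows starting at $\lambda$.
\end{lemma}
\begin{proof}
The space $\Hom(F\Delta(\lambda),F\nabla(\lambda))$ has dimension $N$. It contains $\End(FL(\lambda))$, which is $k[x]/(x^N)$ by \eqref{eqCR}. Hence the two spaces agree, and the actions of $x$ through $F\Delta(\lambda)$ and through $F\nabla(\lambda)$ coincide.

The filtration \ref{SecGr} of $F\Delta(\lambda)$ induces one on this space, with layers
$$M_i(\lambda,\mu)^\ast\otimes\Hom(\Delta(\mu),F\nabla(\lambda))$$
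of dimension $\langle fv_\lambda,v_\mu\rangle^2$. On a layer we have $x\otimes1=1\otimes x$, so $x$ acts by a scalar, which must be zero. A subquotient of $k[x]/(x^N)$ killed by $x$ has dimension at most one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropCube}(1)]
We show by induction on $n$ that the subsets of size at most $n$ can be identified with vertices of $\Gamma$, such that the arrows into them, and the arrows out of those of size less than $n$, are as claimed. For $n=1$ this follows from Lemma~\ref{LemOne} and $efv_\lambda=Nv_\lambda$.

Assume the statement for some $n\ge1$. Call two $n$-sets neighbours if they share exactly $n-1$ elements. For an $n$-set $A$ we have
$$efv_A\;=\;fev_A+(N-2n)v_A\;=\;(N-n)v_A+\sum_{B\text{ neighbour of }A}v_B.$$
Let $\nu$ be a successor of $A$. By the formula, all predecessors of $\nu$ are $n$-sets and they are pairwise neighbours. Moreover, two neighbours have exactly one common successor, to which each is joined by a single arrow.

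For every $(n-1)$-set $D\subset A$, there is a predecessor $B\ne A$ of $\nu$ containing $D$. Indeed, otherwise $M_{ii}(D,\nu)=M_i(D,A)\otimes M_i(A,\nu)$ with one-dimensional first factor. Then $x_1$ acts as zero, contrary to (K1).

Thus every successor of $A$ has at least $n$ other predecessors. In particular, the arrows out of $A$ are single, so $A$ has $N-n$ successors. Since $A$ has $n(N-n)$ neighbours, each successor $\nu$ has exactly $n$ other predecessors. They are of the form $(A\backslash\{a\})\cup\{b_a\}$, one for each $a\in A$. They are pairwise neighbours, so $b_a=b$ does not depend on $a$. Hence the predecessors of $\nu$ are the $n$-subsets of $A\cup\{b\}$. Every $(n+1)$-set arises from exactly one $\nu$, which completes the induction.
\end{proof}

We number the coordinates such that $\{1\}\prec\cdots\prec\{N\}$.

\begin{lemma}\label{LemOrd}
We have $D\cup\{a\}\prec D\cup\{b\}$ whenever $a<b$ and $a,b\notin D$.
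\end{lemma}
\begin{proof}
By induction on $|D|$, it suffices to show that $D\cup\{a\}\prec D\cup\{b\}\prec D\cup\{c\}$ implies
$$D\cup\{a,b\}\prec D\cup\{a,c\}\prec D\cup\{b,c\}.$$
The space $M=M_{iii}(D,D\cup\{a,b,c\})$ has dimension $6$, so by (K1) it is the coinvariant algebra. In particular $\dim x_3^2M=2$, and $x_3^2M\subset x_1M$ since $x_1^2+x_1x_3+x_3^2=0$.

Both filtrations of $M$ have three layers of dimension two. The layers of the first are killed by $x_1$ and those of the second by $x_3$. Hence $x_3^2M$ is the two-dimensional term of the second filtration, and it lies in the four-dimensional term of the first. By Lemma~\ref{LemInt}, both paths through the largest of the three sets displayed above avoid $D\cup\{a\}$. The largest set is thus $D\cup\{b,c\}$.

Exchanging the roles of $x_1$ and $x_3$ shows that both paths through $D\cup\{c\}$ avoid the smallest of the three sets. The smallest set is thus $D\cup\{a,b\}$.
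\end{proof}

The signature rule was derived in \cite{Lo}, from the axioms there, via vanishing of extensions. We argue in the Grothendieck group instead, in the spirit of the perfect bases of \cite{BK} and using the basis of \cite{FK}.

\begin{proof}[Proof of Proposition~\ref{PropCube}(2) and (3)]
Let $V\simeq(\mQ^2)^{\otimes N}$ be the span of the $v_A$. Define $b_A\in V$ by placing $v_+\otimes v_--v_-\otimes v_+$ in each matched pair of positions of $A$, and $v_\pm$ in each unmatched position with sign $\pm$. Let $y_A\in V$ be the image of $[L(A)]$ under the orthogonal projection $[\bC]\to V$, which is $\fsl_2$-linear. By Lemma~\ref{LemOrd}, both $b_A$ and $y_A$ lie in $v_A+\sum_{B\prec A}\mQ v_B$. Hence
\begin{equation}\label{eqTri}
y_A\;\in\;b_A+\sum_{B\prec A}\mQ\, b_B.
\end{equation}

The operator $\tilde f$ preserves the family, since $\tilde fL(A)$ is a quotient of $F\Delta(A)$. So both $\tilde f$ and $\hat f$ partition the family into strings with weights symmetric around zero. The number of strings of each length is determined by the character of $V$. Consequently, for every $s$,
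\begin{equation}\label{eqCount}
|\{A\,|\,r(A)\le s\}|\;=\;\dim V^{\le s}\;=\;|\{A\,|\,d(L(A))\le s\}|.
\end{equation}
The vector $b_A$ lies in a submodule isomorphic to $(\mQ^2)^{\otimes r(A)}$. By \eqref{eqCount}, the $b_A$ with $r(A)\le s$ are therefore a basis of $V^{\le s}$. Now \eqref{eqTri} gives $r(A)\le d(L(A))$, and \eqref{eqCount} forces equality. In particular, $\tilde f$ and $\hat f$ have the same domain.

Suppose that $r(A)=s$ and that $A$ has $\varphi>0$ unmatched signs $+$. Write $\tilde fL(A)=L(A')$. Modulo $V^{<s}$ we have $fy_A\equiv\varphi y_{A'}$ by \eqref{eqCR}. For all $B$ with $|B|=|A|$ and $r(B)=s$ we also have $fb_B\equiv\varphi b_{\hat fB}$, because the standard basis vectors of $(\mQ^2)^{\otimes s}$ of a given weight have the same image in the symmetric power. Applying $f$ to \eqref{eqTri} now shows that $b_{\hat fA}$ occurs in $y_{A'}$, so $\hat fA\preceq A'$. The maps $A\mapsto\hat fA$ and $A\mapsto A'$ are bijections between the same two finite sets, so they are equal. This proves (3).

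By (3), we have $\tilde f^nL(\varnothing)=L(\{1,\ldots,n\})$, so the numbering of the coordinates does not depend on $\preceq$. Lemma~\ref{LemOrd} thus holds for every total order extending $\le$, which proves~(2).
\end{proof}

\section{Classification of families}\label{SecClass}
In this section, $I$ is either a disjoint union of diagrams of type $ADE$, or the cycle $\mZ/\ell$ with $\ell\ge3$. By Proposition~\ref{PropCube}, the arrows of $\Gamma$ of any one colour form a disjoint union of cubes.

\subsection{Minuscule models}

\subsubsection{}In finite type, a {\bf factor} is the set of weights of a minuscule fundamental representation for a connected component $J$ of $I$. Its {\bf labels} are the vertices of $J$, and $\pi:J\to I$ is the inclusion.

In affine type, a factor is the set of weights of a fundamental representation of $\fsl_\infty$. Its labels form the Dynkin diagram $\mZ$, and $\pi:\mZ\to I$ is the projection. These weights can be identified with partitions, where subtracting the simple root $\alpha_a$ adds a box on the diagonal $a$, and the first box lies on a prescribed diagonal.

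A {\bf model} $\cM$ is a product of finitely many factors, possibly none. Its set of labels $\tilde I$ is the disjoint union of the diagrams of labels of the factors, with the map $\pi:\tilde I\to I$. The elements $A\in\cM$ are weights for the diagram $\tilde I$. They form one orbit under the simple reflections $s_a$, and $(A,\alpha)\in\{0,\pm1\}$ for every root $\alpha$. We make $\cM$ into a coloured graph by drawing an arrow $A\to A-\alpha_a$, with label $a$ and colour $\pi(a)$, whenever $(A,\alpha_a)=1$. The {\bf depth} of a vertex is its distance from the highest weight.

Summing over the arrows of colour $i$ defines operators $f_i$ and $e_i$ on the span of $\cM$. This is the tensor product of minuscule representations, or of level one Fock spaces, of $\fg$ in its standard basis.

Two distinct arrows in $\cM$ with the same source or the same target have non-adjacent labels $a,b$, since otherwise $\alpha_a+\alpha_b$ would be a root with pairing $\pm2$. They can therefore be completed to a square. Since the $\alpha_a$ are linearly independent, two distinct vertices have at most one common successor.

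\subsubsection{}Assume that $I$ is connected. For adjacent $i,j\in I$, each label in $\pi^{-1}(i)$ has exactly one neighbour in $\pi^{-1}(j)$. An {\bf ordering} of $\cM$ is a total order on each fibre of $\pi$, such that these bijections $\pi^{-1}(i)\to\pi^{-1}(j)$ are increasing. In finite type this is just a total order on the factors. In affine type it is a total order on the diagonals of each residue, invariant under shifting all diagonals by one.

\begin{theorem}\label{ThmClass}
Assume that $I$ is connected. Every family which contains a source is isomorphic, as a coloured graph, to a model. This model has an ordering such that, for every vertex $A$ and colour $i$, the coordinates
$$\{a\in\pi^{-1}(i)\,|\,(A,\alpha_a)\ne0\}$$
of the cube of colour $i$ through $A$ are ordered as in Proposition~\ref{PropCube}.
\end{theorem}

Under the assumptions of Theorem~\ref{ThmB}, every $v_\lambda$ is killed by all long monomials in the $e_i$. By positivity, every family then contains a source. Parts (2) and (3) of Theorem~\ref{ThmB} thus follow from Theorem~\ref{ThmClass} and Proposition~\ref{PropCube}(3). We prove Theorem~\ref{ThmClass} in the next three subsections.

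\subsection{Reconstruction of the graph}

\begin{prop}\label{PropRec}
Let $\lambda$ be a source of $\Gamma$, and let $\cM$ be a model whose highest vertex has the same $\fg$-weight as $\lambda$. Then the family of $\lambda$ is isomorphic to $\cM$.
\end{prop}
\begin{proof}
Assume that the vertices of $\cM$ of depth at most $n$ have been identified with vertices of $\Gamma$, such that the arrows into them, and the arrows out of those of depth less than $n$, are the same in both graphs. For $n=0$ we use $\lambda$. We extend the identification to depth $n+1$.

Call a vertex of $\Gamma$ new if it is a successor of a vertex of depth $n$. For $A$ of depth $n$, the vector
$$e_jf_iv_A=f_ie_jv_A+\delta_{ij}h_iv_A$$
is the same in both graphs. Hence all predecessors of a new vertex have depth $n$. Moreover, for all $A,B$ of depth $n$ and all $i,j\in I$,
\begin{equation}\label{eqSame}
\mbox{the number of configurations $A\xrightarrow{i}\bullet\xleftarrow{j}B$ is the same in $\Gamma$ and $\cM$.}
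\end{equation}
In particular, $A$ has equally many $i$-successors in both graphs.

{\em Step 1.} Let $\nu$ be a new vertex with at least two predecessors. By \eqref{eqSame}, any two of them have a common successor in $\cM$, reached by arrows of the same colours as their arrows to $\nu$. We claim that this successor is the same for all pairs.

Take distinct predecessors $A,B,B'$, with $A-\alpha_a=B-\alpha_b$ and $A-\alpha_{a'}=B'-\alpha_{b'}$. Then
$$B-B'=\alpha_b-\alpha_a+\alpha_{a'}-\alpha_{b'}$$
is a difference of two simple roots, so $a=a'$ or $b=b'$. Suppose that $a\ne a'$. Then $A,B,B'$ are the successors of $A+\alpha_b$ along the labels $b,a,a'$, and the common successor of $B$ and $B'$ is $B-\alpha_{a'}$. The arrow $A\to\nu$ has colour $\pi(a)=\pi(a')$, and the arrow $B\to\nu$ has colour $\pi(b)=\pi(a')$. We obtain three paths of length two from $A+\alpha_b$ to $\nu$, all in one colour. This is impossible in a cube. Hence $a=a'$, which proves the claim. We say that $\nu$ lies over the common successor.

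{\em Step 2.} Let $C\in\cM$ have depth $n+1$ and at least two predecessors. By \eqref{eqSame}, any two of them have exactly one common successor in $\Gamma$, and it lies over $C$. We claim that some vertex over $C$ is a successor of all predecessors of $C$. It is then the only vertex over $C$. We may assume that $C$ has at least three predecessors.

Suppose first that $I$ is of finite type and that $C$ has positive depth in only one factor. The arrows into $C$ then have distinct, pairwise non-adjacent colours. Take $\nu$ over $C$, with an $i$-predecessor $A$, and let $j$ be the colour of another arrow into $C$. Then $A$ has a $j$-predecessor, so $e_ie_jv_\nu=e_je_iv_\nu\ne0$. Thus $\nu$ has a $j$-predecessor, which by Step 1 is the $j$-predecessor of $C$.

In the remaining cases, $C$ has a predecessor $A$ all of whose successors in $\cM$ have at least two predecessors. If $C$ has positive depth in several factors, we choose $A$ with the same property. This is possible because $C$ has at least three predecessors. Otherwise $C$ is a single partition with at least three removable boxes, and we remove one which is in neither the first row nor the first column. No successor of $A$ is then a rectangle.

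Let $i$ be the colour of $A\to C$. Over each $i$-successor of $A$ in $\cM$ lies at least one $i$-successor of $A$ in $\Gamma$. As the numbers of $i$-successors agree, there is exactly one. The one over $C$ is therefore the common successor of $A$ with each other predecessor of $C$. This proves the claim.

{\em Step 3.} We have matched the new vertices and the vertices of depth $n+1$ which have at least two predecessors. For each $A$ of depth $n$ and each $i$, equally many $i$-successors of $A$ remain in both graphs, and they have no other predecessor. We match them arbitrarily. This completes the induction.
\end{proof}

\subsection{Weights of sources}
In finite and affine type $A$, every dominant weight is the weight of the highest vertex of a model. In types $D$ and $E$ we have to exclude the other dominant weights.

\begin{lemma}\label{LemD4}
Let $I$ be of type $D_4$, with central vertex $c$. Then $h_cv_\lambda=0$ for every source $\lambda$.
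\end{lemma}
\begin{proof}
Denote the other vertices of $I$ by $1,2,3$. Suppose that $h_cv_\lambda=mv_\lambda$ with $m>0$. Let $\mu$ be a $c$-successor of $\lambda$. It has $m-1$ successors $\kappa$ of colour $c$. As $e_1,e_2,e_3$ commute with $f_c$, they kill $v_\mu$ and all $v_\kappa$, by positivity.

For distinct $p,q\in\{1,2,3\}$, we apply Proposition~\ref{PropRec} to $\lambda$ and the subdiagram $\{p,c,q\}$ of type $A_3$. The arrow $\lambda\to\mu$ belongs to a factor given by the weights of $\bigwedge^2\mQ^4$. Within that factor we find a $p$-successor $\mu_p$ and a $q$-successor $\mu_q$ of $\mu$, their common successor $\mu_{pq}$, and a $c$-successor $\nu_{pq}$ of $\mu_{pq}$. The vector $v_{\nu_{pq}}$ is killed by $e_p$ and $e_q$. The vertex $\mu_p$ is the only $p$-successor of $\mu$ without a $c$-predecessor, so it does not depend on $q$.

Next we apply Proposition~\ref{PropRec} to $\mu$ and the subdiagram $\{1,2,3\}$. It shows that $\mu_{12},\mu_{13},\mu_{23}$ have a common successor $\rho$, along the colours $3,2,1$. Since $v_\rho$ occurs in $f_2f_3v_{\mu_1}$, we have $e_cv_\rho=0$. Also $h_cv_\rho=(m+1)v_\rho$, so $\rho$ has exactly $m+1$ successors of colour $c$.

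Now consider the $m+2$ vectors
$$f_1f_2f_3v_\kappa,\qquad f_1v_{\nu_{23}},\qquad f_2v_{\nu_{13}},\qquad f_3v_{\nu_{12}}.$$
They are pairwise orthogonal. Indeed, $e_1e_2e_3f_1f_2f_3v_\kappa$ is a multiple of $v_\kappa$. Furthermore, $f_1v_{\nu_{23}}$ is killed by $e_2$ and $e_3$, so it is orthogonal to the images of $f_2$ and $f_3$, and likewise for the last two vectors. As their coefficients are non-negative, the $m+2$ vectors have disjoint supports. On the other hand, applying $e_c$ to any of them gives a vector in which $v_\rho$ occurs. So each support contains a $c$-successor of $\rho$, a contradiction.
\end{proof}

\begin{prop}\label{PropMin}
In finite type, the weight $\omega$ of a source $\lambda$ is a sum of minuscule fundamental weights.
\end{prop}
\begin{proof}
Here $\alpha_j$ and $\omega_j$ are the simple roots and fundamental weights of $\fg$. Suppose that $(\omega,\alpha_i)>0$ and that $\omega_i$ is not minuscule. Take a positive root $\beta$ of minimal height in which $\alpha_i$ has coefficient at least $2$. By minimality, $(\beta,\alpha_j)\le0$ for $j\ne i$. Hence $(\beta,\alpha_i)=1$ and the coefficient is exactly $2$. Now $(\beta,\beta)=2$ forces $(\beta,\alpha_j)=(\omega_i,\alpha_j)$ for all $j$ in the support $J$ of $\beta$.

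The diagram $J$ is connected and not of type $A$, so it contains a subdiagram $K$ of type $D_4$, with central vertex $c$. Choose $u$ in the Weyl group $W_J$ such that $u\beta$ is a root of $K$ and $u$ has minimal length in $W_Ku$. For $j\in K$, the root $u^{-1}\alpha_j$ is a positive root of $J$, so
$$(u\beta,\alpha_j)=(\omega_i,u^{-1}\alpha_j)\ge0.$$
Thus $u\beta$ is the highest root of $K$, and $(\omega_i,u^{-1}\alpha_c)=1$. It follows that $u\omega$ is dominant for $K$, with $(u\omega,\alpha_c)>0$.

The simple $\fg$-module generated by $v_\lambda$ has an extremal vector of weight $u\omega$, which is killed by $e_j$ for $j\in K$. This vector is of the form $v_{\lambda'}$, since each step along a reduced expression for $u$ passes from the first vertex of a cube to its last vertex. So $\lambda'$ is a source for the action restricted to $K$, and it contradicts Lemma~\ref{LemD4}.
\end{proof}

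\subsection{The ordering}
Let $I$ be connected. By Propositions~\ref{PropRec} and~\ref{PropMin}, we can identify a family containing a source with a model $\cM$. Take distinct labels $a,b\in\pi^{-1}(i)$ and a vertex $A$ with $(A,\alpha_a)\ne0\ne(A,\alpha_b)$. We write $a<_Ab$ if $a$ precedes $b$ as a coordinate of the cube of colour $i$ through $A$.

\begin{lemma}\label{LemMove}
Keep the above notation.
\begin{enumerate}
\item Let $j$ be adjacent to $i$, and let $a',b'\in\pi^{-1}(j)$ be the neighbours of $a,b$. Let $B$ be in the orbit of $A$ under $\langle s_a,s_{a'},s_b,s_{b'}\rangle$, with $(B,\alpha_{a'})\ne0\ne(B,\alpha_{b'})$. Then $a<_Ab$ if and only if $a'<_Bb'$.
\item Let $c$ be a label adjacent to neither $a$ nor $b$, possibly equal to one of them. Then $a<_Ab$ if and only if $a<_{s_cA}b$.
\end{enumerate}
\end{lemma}
\begin{proof}
The orbit in (1) is a product of two paths of length two, one with labels $\{a,a'\}$ and one with labels $\{b,b'\}$. The vertices in the orbit at which $a$ and $b$ can be compared lie in one cube, and the same holds for $a'$ and $b'$. So we can omit the subscripts.

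Take $D$ in the orbit with $(D,\alpha_a)=1=(D,\alpha_{b'})$, and put $C=D-\alpha_a-\alpha_{b'}$. The spaces $Z_{ij}=M_{ij}(D,C)$ and $Z_{ji}=M_{ji}(D,C)$ are one-dimensional. By (K2), at most one of the two crossings between them is non-zero. We claim that
\begin{equation}\label{eqClaim}
a'<b'\;\Rightarrow\;(Z_{ji}\to Z_{ij})\ne0,\qquad\quad b'<a'\;\Rightarrow\;(Z_{ij}\to Z_{ji})\ne0.
\end{equation}

Suppose first that the label $a$ is followed by $a'$ in the first path. Put $C'=C-\alpha_{a'}$. Then $P=M_{ijj}(D,C')$ has dimension two and $Q=M_{jij}(D,C')$ has dimension one. On $P$ we have $x_1=0$, by the first filtration, and $x_2\neq0$, by (K1). Let $K\subset P$ be the line $\ker x_2=\mathrm{im}\,x_2$. By (K2), the composite of the crossings $P\to Q\to P$ is a non-zero multiple of $x_2$. They therefore induce isomorphisms $P/K\to Q\to K$.

The second filtration of $P$ has layers indexed by $D-\alpha_a-\alpha_{a'}$ and $C$. Its proper term is stable under $x_2$, so it equals $K$. The space $Q$ is identified with $Z_{ji}$. If $a'<b'$, then $C$ is the larger index and $Z_{ij}$ is identified with $K$. If $b'<a'$, then $Z_{ij}$ is identified with $P/K$. This gives \eqref{eqClaim}.

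Suppose next that $a$ is preceded by $a'$. Put $D'=D+\alpha_{a'}$, $P=M_{jji}(D',C)$ and $Q=M_{jij}(D',C)$. Now $x_3=0$ and $x_2\ne0$ on $P$, and $\tau_2$ induces isomorphisms $P/K\to Q\to K$ as before. The first filtration of $P$ has layers indexed by $D$ and $D'-\alpha_{b'}$, and $Q$ is identified with $Z_{ij}$. If $a'<b'$ then $Z_{ji}$ is identified with $P/K$, and otherwise with $K$. Again \eqref{eqClaim} follows.

The situation is symmetric under $i\leftrightarrow j$, $a\leftrightarrow b'$, $a'\leftrightarrow b$. So \eqref{eqClaim} also holds with $a,b$ in place of $a',b'$. This proves (1).

For (2), set $j=\pi(c)$ and assume that $s_cA\ne A$. If $j=i$, then $A$ and $s_cA$ lie in the same cube. If $j$ is adjacent to $i$, then $s_c$ commutes with the four reflections in (1), and
$$a<_Ab\;\Leftrightarrow\;a'<_Bb'\;\Leftrightarrow\;a'<_{s_cB}b'\;\Leftrightarrow\;a<_{s_cA}b.$$
In the remaining case, we may assume that $A$ has pairing $1$ with $\alpha_a,\alpha_b,\alpha_c$. Put $C=A-\alpha_a-\alpha_b-\alpha_c$. By (K2), $\tau_2$ is an isomorphism $M_{iji}(A,C)\to M_{iij}(A,C)$, and it commutes with $x_1$. By (K1), $x_1$ is thus non-zero on the two-dimensional space $M_{iji}(A,C)$. The proper terms of both filtrations of this space must then equal $\ker x_1$. By Lemma~\ref{LemInt}, the path through the larger of $A-\alpha_a$ and $A-\alpha_b$ passes through the larger of $s_cA-\alpha_a$ and $s_cA-\alpha_b$.
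\end{proof}

\begin{lemma}\label{LemIndep}
The relation $a<_Ab$ does not depend on $A$.
\end{lemma}
\begin{proof}
By Lemma~\ref{LemMove}(2), we can ignore the factors which contain neither $a$ nor $b$.

Suppose first that $a$ and $b$ belong to different factors, and write $A=(A_1,A_2)$. Let $\omega_{a_0}$ be the highest weight of the first factor, and let $a_0,a_1,\ldots,a_n=a$ be the path to $a$ in the tree of its labels. Put
$$T_a=\omega_{a_0}-\alpha_{a_0}-\cdots-\alpha_{a_{n-1}}.$$
Then $(T_a,\alpha_a)=1$. For adjacent $a,a'$, the weights $T_a$ and $T_{a'}$ are related by $s_a$ or $s_{a'}$.

We show, for all $a,b,A_2$ at once and by induction on the depth of $A_1$, that $A_1$ can be replaced by $T_a$. In depth zero we have $A_1=T_a$. Otherwise, choose a label $a'$ with $(A_1,\alpha_{a'})=-1$, so that $s_{a'}A_1$ has smaller depth. If $a'$ is not adjacent to $a$, we use Lemma~\ref{LemMove}(2). If it is, let $b'$ be the neighbour of $b$ with $\pi(b')=\pi(a')$, and choose $B_2\in\langle s_b,s_{b'}\rangle A_2$ with $(B_2,\alpha_{b'})\ne0$. Lemma~\ref{LemMove}(1) and the induction hypothesis give
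$$a<_{(A_1,A_2)}b\;\Leftrightarrow\;a'<_{(s_{a'}A_1,B_2)}b'\;\Leftrightarrow\;a'<_{(T_{a'},B_2)}b'\;\Leftrightarrow\;a<_{(T_a,A_2)}b.$$
The same argument applies to $A_2$.

Now suppose that $a$ and $b$ belong to the same factor. Then we are in affine type, and we may assume that $b=a+d$ with $d\ge3$. We write vertices as sequences $(u_n)_{n\in\mZ}$ of zeros and ones, with $u_n=1$ for $n\ll0$ and $u_n=0$ for $n\gg0$, where $s_c$ exchanges $u_c$ and $u_{c+1}$. We fix $d$, and let $a$ and $A$ vary subject to $u_a\ne u_{a+1}$ and $u_b\ne u_{b+1}$.

Let $z$ be the number of zeros before position $a$. Let $m$ be the number of ones in positions $a+2,\ldots,b-1$, and $r$ the number of ones after position $b+1$. Within the given factor, $(z,m,r)$ determines $a$. By Lemma~\ref{LemMove}(2), it also determines whether $a<_Ab$.

By Lemma~\ref{LemMove}(1) with $a'=a+1$ and $b'=b+1$, the answer is the same for
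$$(z,m,r)\qquad\mbox{and}\qquad(z+1-u_{a+2},\;m-u_{a+2}+u_{b+2},\;r-u_{b+2}).$$
Here we can arrange for $u_{a+2}$ to be any value occurring in positions $a+2,\ldots,b-1$, and for $u_{b+2}$ to be any value occurring after position $b+1$. So we can lower $m$ by one if $m>0$, raise $z$ by one if $m=0$, and lower $r$ by one if $m,r>0$. Since $d-2\ge1$, these moves and their inverses connect all triples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmClass}]
It remains to construct the ordering. Lemma~\ref{LemIndep} gives a relation on each fibre of $\pi$. Any three labels in a fibre are coordinates of a common cube, so this relation is a total order. By Lemma~\ref{LemMove}(1), the bijections between adjacent fibres are increasing.
\end{proof}

\section{Examples}\label{SecEx}

\subsection{Quasi-hereditary algebras}
Let $A\to B$ be a homomorphism of quasi-hereditary algebras with dualities, such that $B$ is projective as a left $A$-module. By Theorem~\ref{ThmA}(1), every standard $B$-module has a $\Delta$-flag as an $A$-module. By Theorem~\ref{ThmInt}, this remains true when $B$ has projective dimension one over $A$.

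As an illustration, take the comultiplication $S(n,d+d')\to S(n,d)\otimes S(n,d')$ of Schur algebras, with $n\ge d+d'$. The projective modules on both sides are the summands of sums of tensor products of divided powers, so restriction preserves them. We recover the known fact that tensor products of Weyl modules for general linear groups have Weyl filtrations, see \cite{Wa,Do}.

Similarly, category $\cO$ for the rational Cherednik algebra of a finite Coxeter group has a duality, see \cite[\S4.2]{GGOR}. That the parabolic restriction functors of \cite{BE} preserve $\Delta$-flags, as proved in \cite{Sh}, then follows from their exactness and that of their right adjoints.

\subsection{Wall-crossing functors}
Let $\theta$ be an exact self-adjoint endofunctor of a lfhw category with duality, such that $[\theta]^2=2[\theta]$. By Corollary~\ref{CorBi}, it preserves $\Delta$-flags. The operator $[\theta]-1$ is a symmetric involution with integer entries in the orthonormal basis $\{v_\lambda\}$, so it is a signed permutation. Hence each $\theta\Delta(\lambda)$ is either zero or has a $\Delta$-flag of length two in which $\Delta(\lambda)$ occurs. This familiar behaviour of wall-crossing functors is thus forced in every action of a Hecke category on such a category.

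\subsection{Tensor product categorifications}
Consider a sequence of minuscule weights in finite type. The corresponding algebra of \cite{We} has a duality. Its module category is a tensor product categorification in the sense of \cite{LW}, with strata equivalent to the category of vector spaces, so it is a highest weight category. Hence every model of finite type, with every ordering, occurs in Theorem~\ref{ThmClass}.

Consequently, a finite dimensional representation of a simple Lie algebra of type $ADE$ can be categorified by a finite highest weight category with duality if and only if it is a direct sum of (possibly empty) tensor products of minuscule representations. For $E_7$ these are the direct sums of tensor powers of the $56$-dimensional representation, and for $E_8$ only the trivial representations remain.

\end{document}
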